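\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\title{Harmonic Concave Functions: Isoperimetry Without Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran, Deshpande and Vempala proved that a $(1/(n-1))$-harmonic-concave density in $\R^n$, with support of diameter $D$, has isoperimetric coefficient at least $1/D$. Their proof rests on the localization lemma. We derive the same inequality, with the same constant, directly from the classical Brunn--Minkowski inequality. Two separated sets are enlarged by Minkowski averaging with their union. The enlargements are disjoint, and completing a square shows that together they have gained the required mass. The proof uses no bisection, no transport map and no smoothness assumption.
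\end{abstract}

\section{Introduction}

A random walk can sample a density quickly only if the density has no bottleneck, that is, if two heavy sets far from each other always have substantial mass between them. For $f:\R^n\to\R_+$ with $0<\int f<\infty$, write $\pi_f$ for the probability measure with density $f/\int f$. When $f$ is logconcave and its support has diameter $D$, the absence of bottlenecks is expressed by the inequality \cite{DF91,LS93}
\[
\pi_f(S_3)\ge \frac{2d(S_1,S_2)}{D}\min\{\pi_f(S_1),\pi_f(S_2)\}.
\]
Here $S_1,S_2,S_3$ is any measurable partition of $\R^n$, and $d(S_1,S_2)=\inf\{\|x-y\|:x\in S_1,\ y\in S_2\}$. Chandrasekaran, Deshpande and Vempala \cite{CDV09} showed that, without the factor $2$, this holds for a much larger class, which contains heavy-tailed examples such as the Cauchy density restricted to a convex body. This paper gives a simpler proof of their theorem.

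\subsection{From logconcave to harmonic-concave}

For $p>0$, call $f$ \emph{$p$-harmonic-concave} if its support $\{f>0\}$ is convex and $f^{-p}$ is convex there. Logconcave functions have this property for every $p$, and the class grows with $p$. Borell's theory of convex measures \cite{Bor75} covers $p\le 1/n$. Bobkov obtained isoperimetric inequalities from Brunn--Minkowski theory for logconcave measures \cite{Bob99}, and later treated convex measures \cite{Bob07}. The exponent $1/(n-1)$ lies outside Borell's range. In curvature-dimension terms it corresponds to $N=1$, the excluded endpoint of the range $N<1$ that Milman \cite{Mil14} treats by a Heintze--Karcher theorem.

The proof in \cite{CDV09} reaches this exponent through the localization lemma \cite{LS93,KLS95}; see \cite{KV25} for a recent survey. The lemma is proved by an infinite sequence of hyperplane bisections, a passage to a limiting profile on a segment (concave by Brunn--Minkowski), and a reduction from concave to linear profiles. One then shows that the resulting weight is unimodal and proves a one-dimensional inequality, first for an interval and then for unions of intervals. Other forms of localization use extreme points \cite{FG04} or $L^1$ optimal transport \cite{Kla14}. We know of no earlier proof of the theorem that avoids a decomposition into needles or normal rays.

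\subsection{Results}

We prove the main theorem of \cite{CDV09} (Theorem 4 in the arXiv version) in full.

\begin{theorem}\label{thm:main}
Suppose that $f:\R^n\to\R_+$ is $(1/(n-1))$-harmonic-concave, that $0<\int f<\infty$, and that the support of $f$ has diameter $D$. Every measurable partition of $\R^n$ into non-empty sets $S_1,S_2,S_3$ satisfies
\begin{equation}\label{eq:iso}
\pi_f(S_3)\ge \frac{d(S_1,S_2)}{D}\min\{\pi_f(S_1),\pi_f(S_2)\}.
\end{equation}
\end{theorem}

Of the ingredients listed above, we keep only the Brunn--Minkowski inequality. Take $S_1,S_2$ inside the support, at distance $d$. The two sets
\[
(1-t)S_i+t(S_1\cup S_2),\qquad i=1,2,
\]
are disjoint for $t<d/(D+d)$, so their combined gain in mass is at most $\pi_f(S_3)$. Applying Brunn--Minkowski to level sets bounds each gain from below, in terms of one unknown number. Whatever the two numbers are, the two bounds add up to at least $t\min\{\pi_f(S_1),\pi_f(S_2)\}$.

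Deducing isoperimetry from the growth of Minkowski sums is a classical idea. Our growth estimate, Lemma~\ref{lem:shift}, is a variant of inequalities that Bobkov and Ledoux \cite{BL08} and Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin \cite{BCFGG17} used to prove Sobolev inequalities. The closest is \cite[Theorem 2]{BCFGG17}, which has a different normalization and is proved with the Brenier map. Our proof of the lemma follows the old device of equalizing the maxima of two functions on the line and adding their level sets \cite{HM53,BrL76,DU80}. What appears to be new is to normalize by two opposite additive shifts, and then to eliminate the shifts by adding the estimates for the two sets.

\section{Preliminaries}

We write $z_+=\max\{z,0\}$, and $|I|$ for the Lebesgue measure of $I\subseteq\R$. A negative power of $0$ is read as $+\infty$. The one result we quote is the Brunn--Minkowski inequality; a short elementary proof is in \cite[Section 4]{Gar02}.

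\begin{theorem}[Brunn--Minkowski]\label{thm:bm}
For non-empty compact sets $A,B\subseteq\R^k$, $k\ge1$, and $0<t<1$,
\[
\vol((1-t)A+tB)^{1/k}\ge(1-t)\vol(A)^{1/k}+t\vol(B)^{1/k}.
\]
\end{theorem}

The exponent $1/(n-1)$ presupposes $n\ge2$, which we assume; the limiting case $n=1$ is settled at the end of Section~\ref{sec:harmonic}. We scale $f$ so that $\int f=1$, and let $K$ be the interior of its convex support. The boundary of a convex set has measure zero, so $\pi_f(K)=1$.

\section{Isoperimetry}

We first show that a growth criterion for Minkowski averages implies \eqref{eq:iso}, and then verify the criterion. The first part depends on an inequality between numbers.

\begin{lemma}\label{lem:square}
If $r,\alpha,\beta\ge0$ and $\alpha^2+\beta^2=1$, then
\[
2r\alpha+(1-r\alpha)_+^2+(1-r\beta)_+^2\ge 1+\alpha^2 .
\]
\end{lemma}
\begin{proof}
For $r\le1$ the left side equals $1+\alpha^2+(r-\beta)^2$. For $r>1$ the first two terms suffice, since $2u+(1-u)_+^2$ increases with $u\ge0$ and equals $1+\alpha^2$ at $u=\alpha$.
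\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose that some measurable $w:K\to\R_+$ satisfies the following growth criterion. For all compact sets $X\subseteq Y\subseteq K$ of positive volume and all $0<t<1$, there is a number $\gamma\ge0$ with
\begin{equation}\label{eq:growth}
\pi_f((1-t)X+tY)\ge(1-t)\pi_f(X)+t\int_X 2\gamma w\,d\pi_f+t\int_Y(1-\gamma w)_+^2\,d\pi_f .
\end{equation}
Then \eqref{eq:iso} holds for every measurable partition of $\R^n$ into three non-empty sets.
\end{theorem}
\begin{proof}
Let $d=d(S_1,S_2)$ and $M=\min\{\pi_f(S_1),\pi_f(S_2)\}$. We may assume $d>0$, $M>0$ and $D<\infty$. Fix $0<t<d/(D+d)$ and compact sets $X_i\subseteq S_i\cap K$ of positive volume. Put
\[
Y=X_1\cup X_2,\qquad Z_i=(1-t)X_i+tY\quad(i=1,2).
\]
The sets $Z_1,Z_2$ are disjoint, because $(1-t)(x_1-x_2)=t(y_2-y_1)$ with $x_i\in X_i$ and $y_i\in Y$ would give $(1-t)d\le tD$.

Let $\gamma_i$ be the number that \eqref{eq:growth} provides for $X_i\subseteq Y$. Write $(\gamma_1,\gamma_2)=R(\alpha_1,\alpha_2)$ with $R,\alpha_i\ge0$ and $\alpha_1^2+\alpha_2^2=1$, and add the two inequalities. On $X_1$, the integrands multiplied by $t$ add up to
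\[
2\gamma_1w+(1-\gamma_1w)_+^2+(1-\gamma_2w)_+^2\ge1+\alpha_1^2,
\]
by Lemma~\ref{lem:square} with $r=Rw(x)$. By symmetry, on $X_2$ they add up to at least $1+\alpha_2^2$. Hence
\[
1\ge\pi_f(Z_1)+\pi_f(Z_2)\ge\pi_f(X_1)+\pi_f(X_2)+t\bigl(\alpha_1^2\pi_f(X_1)+\alpha_2^2\pi_f(X_2)\bigr).
\]
The last bracket is at least $\min_i\pi_f(X_i)$. By inner regularity we can let $\pi_f(X_i)\to\pi_f(S_i)$. Letting also $t\to d/(D+d)$, we obtain
\begin{equation}\label{eq:weak}
\pi_f(S_3)\ge\frac{d}{D+d}\,M.
\end{equation}

To replace $D+d$ by $D$, consider the $k$ disjoint layers $\{x:(j-1)d/k<d(x,S_1)<jd/k\}$, for $j=1,\dots,k$. They all lie in $S_3$. The complement of each layer consists of two sets at distance at least $d/k$, one containing $S_1$ and the other $S_2$. Applying \eqref{eq:weak} to each layer and summing gives
\[
\pi_f(S_3)\ge k\cdot\frac{d/k}{D+d/k}\,M,
\]
and \eqref{eq:iso} follows as $k\to\infty$.
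\end{proof}

\subsection{Growth for $(1/(n-1))$-harmonic-concave functions}\label{sec:harmonic}

Let $f$ be as in Theorem~\ref{thm:main}. Then $f=g^{1-n}$ on $K$, where $g$ is positive and convex. Since $K$ is open, $g$ is continuous.

\begin{lemma}\label{lem:shift}
Let $X\subseteq Y\subseteq K$ be compact sets of positive volume, let $0<t<1$, and let $Z=(1-t)X+tY$. There are numbers $b\le0\le a\le\min_Xg$ such that $(1-t)a+tb=0$ and
\[
\int_Z g^{1-n}\,dx\ge(1-t)\int_X(g-a)^{1-n}\,dx+t\int_Y(g-b)^{1-n}\,dx .
\]
\end{lemma}
\begin{proof}
\emph{Level sets.} For $E\in\{X,Y,Z\}$, let $m_E=\min_Eg>0$. For $s\ge m_E$, the set $E_s=\{x\in E:g(x)\le s\}$ is non-empty and compact; put $\rho_E(s)=\vol(E_s)^{1/n}$. For $\lambda\ge0$ and $c\le m_E$, define
\[
I_E(\lambda,c)=\{s\ge m_E\;:\;s-\lambda\rho_E(s)\le c\}.
\]
Two applications of Tonelli's theorem give
\begin{equation}\label{eq:layer}
\int_E(g-c)^{1-n}\,dx=(n-1)\int_{m_E}^\infty\Bigl(\frac{\rho_E(s)}{s-c}\Bigr)^{n}ds
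=n(n-1)\int_0^\infty|I_E(\lambda,c)|\,\frac{d\lambda}{\lambda^{n+1}} .
\end{equation}
The first uses $(g(x)-c)^{1-n}=(n-1)\int_{g(x)}^\infty(s-c)^{-n}ds$, and the second uses $v^n=n\int_{1/v}^\infty\lambda^{-n-1}d\lambda$.

\emph{Choice of $a$ and $b$.} The function $\rho_E$ is bounded, nondecreasing and right-continuous. Thus $s-\lambda\rho_E(s)$ is lower semicontinuous in $s$ and tends to $+\infty$. It follows that the sets $I_E(\lambda,c)$ are compact and that the minimum
\[
\ell_E(\lambda)=\min_{s\ge m_E}\bigl(s-\lambda\rho_E(s)\bigr)
\]
is attained. As $\lambda$ runs from $0$ to $\infty$, $\ell_E(\lambda)$ decreases from $m_E>0$ to $-\infty$, and it is Lipschitz with constant $\vol(E)^{1/n}$. So there is $\lambda_0>0$ for which
\[
a=\ell_X(\lambda_0)\le m_X\quad\text{and}\quad b=\ell_Y(\lambda_0)\le m_Y
\]
satisfy $(1-t)a+tb=0$. Since $X\subseteq Y$, we have $\ell_Y\le\ell_X$, and therefore $b\le0\le a$.

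\emph{Comparison.} By \eqref{eq:layer}, it is enough to prove that for every $\lambda>0$,
\begin{equation}\label{eq:lengths}
|I_Z(\lambda,0)|\ge(1-t)|I_X(\lambda,a)|+t|I_Y(\lambda,b)| .
\end{equation}
If $\lambda<\lambda_0$, any $s\in I_X(\lambda,a)$ satisfies $\lambda_0\rho_X(s)\le s-a\le\lambda\rho_X(s)$, which forces $\rho_X(s)=0$ and $s=a$. Likewise $I_Y(\lambda,b)\subseteq\{b\}$, so the right side of \eqref{eq:lengths} is zero.

If $\lambda\ge\lambda_0$, both sets on the right are non-empty, since they contain the minimizers that define $a$ and $b$. Take $s\in I_X(\lambda,a)$ and $s'\in I_Y(\lambda,b)$, and let $\sigma=(1-t)s+ts'$. Convexity of $g$ gives $g\le\sigma$ on $(1-t)X_s+tY_{s'}\subseteq Z$. Hence $\sigma\ge m_Z$ and, by Theorem~\ref{thm:bm},
\[
\sigma-\lambda\rho_Z(\sigma)\le(1-t)\bigl(s-\lambda\rho_X(s)\bigr)+t\bigl(s'-\lambda\rho_Y(s')\bigr)\le(1-t)a+tb=0 .
\]
Thus $I_Z(\lambda,0)\supseteq(1-t)I_X(\lambda,a)+tI_Y(\lambda,b)$, and Theorem~\ref{thm:bm} on the line gives \eqref{eq:lengths}.
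\end{proof}

\begin{prop}\label{prop:growth}
The growth criterion \eqref{eq:growth} holds with $w=1/g$.
\end{prop}
\begin{proof}
Take $a,b$ from Lemma~\ref{lem:shift} and set $\gamma=-(n-1)b/2\ge0$, so that $(1-t)(n-1)a=2t\gamma$. Bernoulli's inequality $(1-z)^{-q}\ge1+qz$ holds for $z\le1$ and $q>0$. Using it with $q=n-1$ and with $q=(n-1)/2$, we get
\begin{align*}
(1-t)(g-a)^{1-n}&=(1-t)(1-aw)^{-(n-1)}f\ \ge\ (1-t+2t\gamma w)\,f&&\text{on }X,\\
(g-b)^{1-n}&=\bigl((1-bw)^{-(n-1)/2}\bigr)^2f\ \ge\ (1-\gamma w)_+^2\,f&&\text{on }Y.
\end{align*}
Substituting these bounds in Lemma~\ref{lem:shift} gives \eqref{eq:growth}.
\end{proof}

Proposition~\ref{prop:growth} and Theorem~\ref{thm:criterion} together prove Theorem~\ref{thm:main}.

\paragraph{Dimension one.} For $n=1$ the natural reading of the hypothesis is that $f$ is quasi-concave, and \eqref{eq:iso} is then elementary. Let $d=d(S_1,S_2)$, and suppose that $H=\sup_{S_1}f\le\sup_{S_2}f$. For $0<h<H$, the interval $\{f>h\}$ meets both $S_1$ and $S_2$. Its part in $S_3$ has measure at least $d$, because the $1$-Lipschitz function $d(\cdot,S_1)$ takes every value in $(0,d)$ there. Integrating over $h$ gives $\int_{S_3}f\ge dH\ge(d/D)\int_{S_1}f$.

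\subsection{Discussion}

The role of the exponent is visible in \eqref{eq:layer}. For $f=g^{1-n}$, the middle integrand depends only on the ratio $\rho_E(s)/(s-c)$. Its level sets are therefore defined by inequalities linear in $s$ and $\rho_E(s)$, and Brunn--Minkowski preserves these under averaging. Distances enter only in Theorem~\ref{thm:criterion}, through homogeneity and the triangle inequality, so the proof works when $d$ and $D$ are measured in any norm.

We have not revisited the other results of \cite{CDV09}, namely the example showing that the exponent cannot be increased and the mixing bounds that apply Theorem~\ref{thm:main}. The argument also does not recover the extra factor $2$ known for logconcave functions, and it would be interesting to obtain that factor in a similar way.

\end{document}
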